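\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thmMain}}
\newtheorem*{repprop}{Proposition~\ref{propPrimitive}}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSpace}{\textsc{PSpace}}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Out}{Out}

\title{One Level of Unambiguous Stars is Not Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language is star-free if it can be built from letters by Boolean operations and concatenation. These are the languages of the Straubing-Th\'erien hierarchy. The generalized star-height problem asks whether one level of Kleene stars, in addition, suffices for all regular languages. No language that needs two levels is known. We study the problem for unambiguous stars, that is, for stars applied to codes. If such stars may be nested, they describe every regular language. We show that one level of them does not. It fails for every language whose syntactic monoid is a sufficiently large non-abelian simple group in which some letter is an involution. An explicit example is accepted by a DFA with $101$ states over two letters. Consequently, deciding whether one level suffices for a given NFA is at least as hard as universality. The problem for ambiguous stars remains open.
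\end{abstract}

\section{Introduction}

Sch\"utzenberger~\cite{Sch65} proved that a regular language is \emph{star-free} if and only if its syntactic monoid contains no nontrivial group, and McNaughton and Papert~\cite{MP71} identified these languages with those definable in first-order logic. Counting the alternations between Boolean operations and concatenation divides them into the levels of the \emph{Straubing-Th\'erien (ST) hierarchy}, which is infinite~\cite{BK78}. Its lowest levels are described by NFAs that have no cycles other than self-loops~\cite{STV01}. Masopust and Kr\"otzsch~\cite{MK17} showed that even a very restricted kind of such automata has a \PSpace-complete universality problem.

We are interested in what is gained by admitting proper cycles. In terms of expressions, this means admitting the Kleene star. The \emph{generalized star height} of a language is the least nesting depth of stars needed to describe it when all Boolean operations are available. Height zero is thus the whole ST hierarchy. Whether any language has height greater than one is the \emph{generalized star-height problem}. It appears, together with the decidability of the levels of the hierarchy, in Brzozowski's list of open problems~\cite{Brz80}; see Pin~\cite{Pin17} for its history.

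The known results are upper bounds. Henneman~\cite{Hen71} showed that height one suffices for languages recognized by commutative groups. Pin, Straubing and Th\'erien~\cite{PST92} extended this to nilpotent groups of class two and to some other solvable groups, and Bourne and Ru\v{s}kuc~\cite{BR16} to languages that count factors. A recent preprint~\cite{OAI26} shows that height three suffices for every regular language.

A star $K^*$ is \emph{unambiguous} if $K$ is a code, which means that no word has two factorizations into words of $K$. This is the kind of star that a deterministic automaton produces: the words leading from a state back to itself for the first time form a prefix code. Eliminating the states of a DFA therefore gives an expression in which all stars are unambiguous, and every regular language has a well-defined \emph{unambiguous star height}. Only the stars are restricted. Complementation is allowed, and unions and concatenations may be ambiguous.

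In this paper, we solve the generalized star-height problem for unambiguous stars. We show that a language has unambiguous star height at least two if its syntactic monoid is a non-abelian simple group of order greater than $100!$ in which some letter is an involution. To our knowledge, no lower bound greater than one was known for this measure, even for stars over prefix codes.

Consequently, some binary language accepted by a permutation automaton with $101$ states needs nested stars or an ambiguous star. Another consequence is that deciding whether the language of an NFA has unambiguous star height at most one is \PSpace-hard. This follows by a reduction from universality in the manner of Hunt and Rosenkrantz~\cite{HR78}.

We stress that we do not settle the problem for arbitrary stars. Our result says that a positive answer to it would have to make essential use of ambiguity.

The closest earlier work is the theory of groups of finite codes, due to Sch\"utzenberger and Perrin~\cite{Per77,BPR10}. There, a letter acts as a full cycle in the group of a finite maximal bifix code, and theorems of Burnside and Schur on groups with a full cycle restrict which groups can occur. Factorizations of cyclic groups are also a classical tool for codes~\cite{BPR10}. Our codes need not be finite, maximal or prefix. We replace the cycle by a family of factorizations, and we replace the theorems of Burnside and Schur by a divisibility argument that builds on a condition of Coven and Meyerowitz~\cite{CM99}.

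Table~\ref{tab} compares the two measures. The group-theoretic part of the proof is in the appendix.

\begin{table}[ht]
\centering
\caption{Star height of a language in terms of its syntactic monoid}\label{tab}
\medskip
\begin{tabular}{r|l|l}
 & arbitrary stars & unambiguous stars\\ \hline
aperiodic & $0$ \cite{Sch65} & $0$ \cite{Sch65}\\
commutative group & $\le 1$ \cite{Hen71} & $\le 1$ (Thm.~\ref{thmComm})\\
large simple group, a letter of order two & $\le 3$ \cite{OAI26} & $\ge 2$ (Thm.~\ref{thmMain})\\
worst case & $\ge 1$ \cite{Sch65}, $\le 3$ \cite{OAI26} & $\ge 2$ (Cor.~\ref{corExample})
\end{tabular}
\end{table}

\section{Preliminaries}

We use standard notions on automata and finite monoids~\cite{BPR10} and on permutation groups~\cite{DM96}. An \emph{expression} over an alphabet $\Sigma$ is built from $\emptyset$, the empty word $\eps$ and the letters by union, complement, concatenation and star. Its \emph{height} is the nesting depth of its stars. A language is \emph{star-free} if it has an expression of height zero. By~\cite{Sch65}, the minimal DFA of a star-free language then has a number $n_0$ with $q\cdot a^{n_0}=q\cdot a^{n_0+1}$ for all states $q$ and letters $a$.

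A \emph{code} is a language $K\subseteq\Sigma^+$ such that every word has at most one factorization into words of $K$. The \emph{unambiguous star height} of a regular language is the least height of an expression for it in which every starred subexpression denotes a code. It is at most one if and only if the language is obtained by Boolean operations and concatenation from finite languages and stars of star-free codes.

All groups are finite and act on the right. Throughout, $G$ is a non-abelian simple group, and we call it \emph{large} if $|G|>100!$. A homomorphism $\psi$ \emph{factors through} an action if the kernel of the action is contained in $\ker\psi$. A permutation group is \emph{multiplicity-free} if no complex irreducible representation occurs twice in its permutation representation. Equivalently, the matrices commuting with the group commute with each other. For a prime $p$, we write $v_p$ for the $p$-adic valuation.

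Henneman's expressions use only unambiguous stars.

\begin{theorem}[\cite{Hen71}]\label{thmComm}
A language recognized by a commutative group has unambiguous star height at most one.
\end{theorem}
\begin{proof}
Such a language is a Boolean combination of languages stating that a letter $a$ occurs $i$ times modulo $n$. With $B=\Sigma\setminus\{a\}$, this is the language $((B^*a)^n)^*(B^*a)^iB^*$. Here $B^*$ is star-free and $(B^*a)^n$ is a star-free prefix code.
\end{proof}

\section{Stars of Star-Free Codes -- Clocks}

This section is devoted to the following result.

\begin{mainthm}
Let $\varphi$ be a morphism from $\Sigma^*$ onto a large simple group $G$ such that $\varphi(a)$ has order two for some letter $a$. If $\emptyset\neq F\subsetneq G$, then $\varphi^{-1}(F)$ has unambiguous star height at least two.
\end{mainthm}

The usual way to separate a language from a class is to find a property shared by the syntactic monoids of all languages in the class. Two obstacles prevent us from doing so here:
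\begin{description}
\item[(i)] Every finite monoid divides the syntactic monoid of $K^*$ for some finite prefix code $K$~\cite{Pin78}. The argument must therefore depend on how individual letters act.
\item[(ii)] The group $G$ need not occur as a group of permutations of the states of an automaton for $K^*$. It may be only a quotient of such a group, and a letter need not act as a cycle there.
\end{description}

To overcome \textbf{(i)}, we look at long powers of the letter $a$. A star-free language cannot count them, so the automaton for $K^*$ can do so only by repeating a word $a^m\in K$. The only information passed through such a repetition is a residue modulo $m$. We call the resulting structure a \emph{clock}. To overcome \textbf{(ii)}, we show that a group containing a clock satisfies a numerical inequality, that clocks survive the passage to a primitive group, and that no primitive group with quotient $G$ can accommodate our clock.

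We first record how a simple quotient behaves under decompositions.

\begin{lemma}\label{lemSimple}
Let $\psi$ be a homomorphism from a group $P$ onto $G$.
\begin{enumerate}
\item[(a)] If the intersection of some normal subgroups of $P$ is contained in $\ker\psi$, then so is one of these subgroups.
\item[(b)] Let $P$ be a transitive permutation group with a system of blocks. Then either $\psi$ factors through the action on the blocks or, for every block $B$, the restriction of $\psi$ to the stabilizer of $B$ is onto $G$ and factors through the action on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A normal subgroup not contained in $\ker\psi$ is mapped onto $G$. If two normal subgroups are mapped onto $G$, then so is their commutator, which lies in their intersection.

(b) Let $R$ be the kernel of the action on the blocks, and assume that $\psi(R)=G$. Let $R_B$ consist of the elements of $R$ that fix $B$ pointwise. These subgroups are normal in $R$ and intersect trivially, so one of them lies in $\ker\psi$ by (a). They are conjugate in $P$, so all of them do. If $h\in P$ fixes $B$ pointwise, then $[h,R]\subseteq R_B$. Hence $\psi(h)$ is central in $G$, and thus trivial. Surjectivity holds because $R$ stabilizes $B$.
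\end{proof}

The next lemma removes concatenation and reduces several stars to one. The first half of its proof is Sch\"utzenberger's pumping argument, relativized as by Straubing~\cite{Str79}.

\begin{lemma}\label{lemSingle}
Let $\varphi\colon\Sigma^*\to G$ be a surjective morphism and $\emptyset\ne F\subsetneq G$. Suppose that $\varphi^{-1}(F)$ is obtained by Boolean operations and concatenation from finite languages and from languages recognized by morphisms $\mu_1,\dots,\mu_r$ into finite monoids. Then there are $\mu\in\{\mu_1,\dots,\mu_r\}$ and a word $e$ such that $\{\mu(ewe)\mid w\in\Sigma^*\}$ is a group with identity $\mu(e)$, and $\mu(ewe)\mapsto\varphi(w)$ is a well-defined homomorphism from this group onto $G$.
\end{lemma}
\begin{proof}
Let $E$ be the set of words $w$ such that all $\mu_i(w)$ are idempotent. Say that a language $L$ is \emph{stable from $n$} if
\[
uw^jv\in L\iff uw^{j+1}v\in L\qquad\text{for all } j\ge n,\ w\in E \text{ and } u,v\in\Sigma^*.
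\]
Finite languages and languages recognized by some $\mu_i$ are stable from some $n$, and Boolean operations preserve this property. If $L_1$ and $L_2$ are stable from $n_1$ and $n_2$, then $L_1L_2$ is stable from $n_1+n_2+1$. Indeed, a factorization into a word of $L_1$ and a word of $L_2$ splits at most one copy of $w$. One of the two factors therefore contains enough copies to insert or delete one.

Thus $\varphi^{-1}(F)$ is stable from some $n$. For $w\in E$, it follows that $xy\in F\iff x\varphi(w)y\in F$ for all $x,y\in G$. The elements of $G$ that can be inserted in this way form a proper normal subgroup. Hence $\varphi(w)=1$ for every $w\in E$.

Let $M$ be the image of $\Sigma^*$ under $(\mu_1,\dots,\mu_r,\varphi)$, and let $e$ be a word whose image is an idempotent of the minimal ideal of $M$. The images of the words $ewe$ then form a group $H$. Since $\varphi(e)=1$, the last projection maps $H$ onto $G$. An element of $H$ in the kernels of the first $r$ projections is the image of a word of $E$, so it is in the kernel of the last one. The claim follows from Lemma~\ref{lemSimple}(a).
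\end{proof}

We now define clocks. We identify an integer-valued function $f$ on $\Z/m$ with the polynomial $\sum_{j=0}^{m-1}f(j)z^j$, and a subset of $\Z/m$ with its indicator function. From here on, $f(1)$ and $f(\zeta)$ denote values of this polynomial. For a prime $p$, let $\zer_p(f)$ be the set of $i\in\{1,\dots,v_p(m)\}$ such that $f$ vanishes at the primitive $p^i$th roots of unity. The cyclotomic polynomial of order $p^i$ is monic and irreducible and has value $p$ at $1$. Therefore
\begin{equation}\label{eqDiv}
p^{|\zer_p(f)|}\ \text{ divides }\ f(1).
\end{equation}
A nonempty set $J\subseteq\Z/m$ is \emph{tight} if $|\zer_p(J)|=v_p(|J|)$ for every prime $p$. This is essentially condition (T1) of~\cite{CM99}. The set $\Z/m$ itself is tight. We write $J=A\oplus B$ if every element of $J$ has exactly one representation as a sum of an element of $A$ and an element of $B$, and no other element has one. In that case $\zer_p(J)=\zer_p(A)\cup\zer_p(B)$ and $|J|=|A||B|$. Together with~\eqref{eqDiv}, this gives
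\begin{equation}\label{eqTight}
A\oplus B\text{ is tight}\iff A\text{ and }B\text{ are tight and }\zer_p(A)\cap\zer_p(B)=\emptyset\text{ for all }p.
\end{equation}

A \emph{clock} on a nonempty finite set $X$ consists of a tight set $J\subseteq\Z/m$, permutations $\sigma_j$ of $X$ for $j\in J$, and sets $S_x,T_x\subseteq\Z/m$ for $x\in X$, such that
\begin{equation}\label{eqClock}
|\{(s,t)\in S_x\times T_y\mid s+t=j\}|=
\begin{cases}1&\text{if } j\in J \text{ and } x\sigma_j=y,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For example, the powers of an $m$-cycle form a clock with $X=J=\Z/m$, $S_x=\{-x\}$ and $T_y=\{y\}$.

In every clock, all sets $S_x$ and $T_y$ are nonempty, so the $\sigma_j$ generate a transitive group. The sets $S_x$ are pairwise disjoint, and so are the sets $T_y$. Writing $S=\bigcup_xS_x$ and $T=\bigcup_yT_y$, we have
\begin{equation}\label{eqFact}
J=S_x\oplus T=S\oplus T_y\qquad\text{for all }x,y\in X.
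\end{equation}
By~\eqref{eqTight}, all these sets are tight, $\zer_p(S_x)$ does not depend on $x$, and $\zer_p(T_y)$ does not depend on $y$.

A \emph{clocked action over $G$} consists of a transitive permutation group $P$ on a set $\Omega$, a homomorphism $\psi$ from $P$ onto $G$, and a clock on a subset $X\subseteq\Omega$, subject to two conditions:
\begin{itemize}
\item the permutations $\sigma_j$, extended by the identity outside $X$, belong to $P$; and
\item the group $\Gamma$ they generate satisfies $|\psi(\Gamma)|\le2$, with equality if $X\ne\Omega$.
\end{itemize}

\begin{lemma}\label{lemClock}
Let $\varphi\colon\Sigma^*\to G$ be a surjective morphism such that $\varphi(a)$ has order two for some letter $a$, and let $\emptyset\neq F\subsetneq G$. If $\varphi^{-1}(F)$ has unambiguous star height at most one, then there is a clocked action over $G$.
\end{lemma}
\begin{proof}
For a star-free code $K$, we construct an NFA $\A_K$ from the minimal DFA of $K$ as follows. Add a copy $0$ of the initial state, with the same outgoing transitions, and make it the only initial and the only accepting state. For every transition into an accepting state of the DFA, add a transition from the same state and under the same letter into $0$. Finally, delete the states other than $0$ that lie on no path from $0$ to $0$. The paths from $0$ to $0$ correspond to factorizations into words of $K$. Since $K$ is a code, any two states are connected by at most one path with a given label. The morphism that maps a word to the matrix counting its paths therefore has only entries $0$ and $1$, and it recognizes $K^*$.

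Apply Lemma~\ref{lemSingle} to these morphisms for the stars in an expression for $\varphi^{-1}(F)$. We obtain one code $K$, its morphism $\mu$, and a word $e$.

We recall why the group of the matrices $\mu(ewe)$ is a permutation group~\cite[Chapter~9]{BPR10}. Let $E=\mu(e)$ and $Z=\{z\mid E_{zz}=1\}$. If $E_{pq}=1$, then $E^2=E$ gives a unique $z$ with $E_{pz}=E_{zq}=1$, and $E^3=E$ shows that $z\in Z$. Uniqueness also shows that $E_{zz'}=0$ for distinct $z,z'\in Z$. Let $U$ consist of the columns and $V$ of the rows of $E$ indexed by $Z$. Then $UV=E$, and $VU$ is the identity matrix. Hence $h\mapsto VhU$, which is the restriction of $h$ to $Z\times Z$, is an injective homomorphism on our group. Its values and their inverses have nonnegative integer entries, so they are permutation matrices.

By Lemma~\ref{lemSimple}(a), the homomorphism onto $G$ factors through the action on one orbit $\Omega\subseteq Z$. We thus have a transitive group $P$ on $\Omega$, a homomorphism $\psi$ from $P$ onto $G$, and elements $\pi(w)\in P$ with $\psi(\pi(w))=\varphi(w)$. For $x,y\in\Omega$, the number of paths from $x$ to $y$ under $ewe$ is $1$ if $x\pi(w)=y$, and $0$ otherwise. Note that the sequence $\pi(a^j)$ is not eventually constant, because $\varphi(a)\neq1$.

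We count the paths from $x$ to $y$ under $ea^je$. Call such a path \emph{cut} if it is in state $0$ after $ea^s$ for some $0\le s\le j$. A path that is not cut follows the DFA while reading $a^j$. Since $K$ is star-free, the number $c(x,y)$ of these paths does not depend on $j$ once $j$ is large.

Let $S'_x$ be the set of $s\ge0$ for which there is a path from $x$ to $0$ under $ea^s$ that is not in $0$ after $ea^{s'}$ for any $s'<s$. Let $T'_y$ be the set of $t\ge0$ for which there is a path from $0$ to $y$ under $a^te$ that is not in $0$ after $a^{t'}$ for any $0<t'\le t$. Again because $K$ is star-free, each of these sets is finite or cofinite. A cut path is determined by some $s\in S'_x$, some $t\in T'_y$, and a factorization of $a^{j-s-t}$ into words of $K$.

Suppose that $K$ contains no power of $a$. Then the number of cut paths is the number of pairs in $S'_x\times T'_y$ with sum $j$. This number is at most one, so the two sets are not both cofinite, and the number is eventually constant. Then $\pi(a^j)$ is eventually constant, a contradiction.

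Hence $K$ contains a word $a^m$, and it contains no other power of $a$ because it is a code. If $S'_x$ contained both $s$ and $s+m$, there would be two paths from $x$ to $0$ under $ea^{s+m}$. Thus $S'_x$ is finite, and similarly so is $T'_y$. For all large $j$, the $(x,y)$ entry of $\pi(a^j)$ is therefore
\[
c(x,y)+|\{(s,t)\in S'_x\times T'_y\mid s+t\equiv j\pmod m\}|.
\]
Denote this permutation by $\rho_j$, where $j\in\Z/m$.

Let $X=\{x\mid S'_x\ne\emptyset\}$ and $Y=\{y\mid T'_y\neq\emptyset\}$. Both sets are nonempty, since $\rho_j$ depends on $j$. For $x\in X$, some $\rho_j$ has a cut path in row $x$. Rows sum to one, so $c(x,\cdot)=0$. In the same way, $c(\cdot,y)=0$ for $y\in Y$. Consequently every $\rho_j$ maps $X$ onto $Y$, and $x\rho_j$ does not depend on $j$ for $x\notin X$.

Put $J=\Z/m$ and $\sigma_j=\rho_j\rho_0^{-1}$. For $x\in X$, let $S_x$ and $T_x$ be the sets of residues of $S'_x$ and $T'_{x\rho_0}$, respectively. Then~\eqref{eqClock} holds, the $\sigma_j$ fix all points outside $X$, and $\psi(\Gamma)=\{1,\varphi(a)\}$.
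\end{proof}

We next turn a clock into a property of the group that contains it. For a rational-valued function $f$ on $X$, let $\bar f$ denote its mean. Let $W$ be a vector space of rational-valued functions on $X$ with mean zero. We define $\nu_p(W)$ as the largest $k\ge0$ for which there is an integer-valued function $f$ on $X$ with
\[
f-\bar f\in W\qquad\text{and}\qquad v_p(\bar f)=-k.
\]
Clearly $\nu_p(W)\le v_p(|X|)$. A permutation group on $X$ is \emph{balanced} if it is transitive and multiplicity-free, and if
\begin{equation}\label{eqBal}
\nu_p(W_1)+\dots+\nu_p(W_r)\le v_p(|X|)
\end{equation}
holds for every prime $p$ and all invariant spaces $W_1,\dots,W_r$ of this kind that intersect pairwise in $\{0\}$. A group containing a balanced group is balanced. Every $2$-transitive group is balanced, since its space of functions with mean zero is irreducible. On the other hand, the Klein four-group acting on itself is not balanced: each of its three nontrivial characters contributes $1$ to the left side of~\eqref{eqBal} for $p=2$.

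The following lemma is the core of the proof.

\begin{lemma}\label{lemBalanced}
The permutations of a clock generate a balanced group.
\end{lemma}
\begin{proof}
We have already seen that the group is transitive. For an $m$th root of unity $\zeta$, consider the column vectors $s(\zeta)=(S_x(\zeta))_{x\in X}$ and $t(\zeta)=(T_y(\zeta))_{y\in X}$. In terms of permutation matrices, \eqref{eqClock} says that
\begin{equation}\label{eqRank}
\sum_{j\in J}\zeta^j\sigma_j=s(\zeta)\,t(\zeta)^{\top}.
\end{equation}
If $t(\zeta)\ne0$, then every matrix that commutes with all $\sigma_j$ maps $s(\zeta)$ to a multiple of itself. By Fourier inversion, each $\sigma_j$ is a linear combination of the matrices~\eqref{eqRank}, so these vectors $s(\zeta)$ span $\C^X$. The commuting matrices thus have a common eigenbasis, and the group is multiplicity-free.

To prove~\eqref{eqBal}, fix $p$ and let $\zeta_i$ be a primitive $p^i$th root of unity. The set $Z_0=\zer_p(T_y)$ does not depend on $y$, so it is contained in $\zer_p(T)$. Put $I=\zer_p(T)\setminus Z_0$. By~\eqref{eqFact}, all sets $T_y$ have the same size, and hence $|T|=|X||T_y|$. Since $T$ and $T_y$ are tight,
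\[
|I|=v_p(|T|)-v_p(|T_y|)=v_p(|X|).
\]
For $i\in I$, we have $s(\zeta_i)\neq0$, because $\zer_p(S_x)$ and $\zer_p(T)$ are disjoint. Let $I_\ell$ be the set of $i\in I$ such that $s(\zeta_i)$ lies in the complex span of $W_\ell$. The sets $I_1,\dots,I_r$ are pairwise disjoint, so it suffices to show that $|I_\ell|\ge\nu_p(W_\ell)$.

Let $f$ be integer-valued with $f-\bar f\in W_\ell$ and $v_p(\bar f)=-k$. Consider the integer polynomial $Q=\sum_yf(y)T_y$. It vanishes at $\zeta_i$ for $i\in Z_0$. For $i\in I$, we have $T(\zeta_i)=0$, and hence $Q(\zeta_i)=t(\zeta_i)^\top(f-\bar f)$. Applying~\eqref{eqRank} to $f-\bar f$ gives
\[
Q(\zeta_i)\,s(\zeta_i)=\sum_{j\in J}\zeta_i^j\,\sigma_j(f-\bar f).
\]
The right side lies in the complex span of $W_\ell$. Thus $Q(\zeta_i)=0$ unless $i\in I_\ell$, and
\[
|\zer_p(Q)|\ge|\zer_p(T)|-|I_\ell|=v_p(|T|)-|I_\ell|.
\]
On the other hand, $Q(1)=\bar f\,|T|$ has valuation $v_p(|T|)-k$. By~\eqref{eqDiv}, we get $|I_\ell|\ge k$.
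\end{proof}

Clocks can be passed both to a system of blocks and to a single block. The latter is the reason for allowing $J\neq\Z/m$.

\begin{lemma}\label{lemPrimitive}
If there is a clocked action over $G$, then there is one whose group is primitive.
\end{lemma}
\begin{proof}
Take a clocked action with $|\Omega|$ minimal, and suppose that $P$ has a nontrivial system of blocks. A block containing a point outside $X$ is fixed by $\Gamma$, and $\Gamma$ is transitive on $X$. Hence $X$ is contained in one block or is a union of blocks.

Assume first that $X$ is contained in a block $B$. Then $X\neq\Omega$, so $\psi(\Gamma)\neq1$, although $\Gamma$ acts trivially on the blocks. By Lemma~\ref{lemSimple}(b), $\psi$ induces a homomorphism onto $G$ from the group induced on $B$. With the same clock, this is a smaller clocked action, a contradiction.

Assume now that $X$ is a union of blocks. For every block $B\subseteq X$, choose a point $x_B\in B$, and put $S_B=S_{x_B}$ and $T_B=\bigcup_{y\in B}T_y$. Together with $J$ and the induced permutations, these sets form a clock on the blocks in $X$. If $\psi$ factors through the action on the blocks, we obtain a smaller clocked action.

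Otherwise, fix a block $B\subseteq X$ and put $J'=\{j\in J\mid B\sigma_j=B\}$. The restrictions of the $\sigma_j$, $j\in J'$, to $B$ satisfy~\eqref{eqClock} with the sets $S_x$ and $T_x$, $x\in B$. It remains to check that $J'=S_{x_B}\oplus T_B$ is tight. Let $S^*$ be the union of the sets $S_{B'}$ over all blocks $B'\subseteq X$. Equation~\eqref{eqFact} for the clock on the blocks gives $J=S^*\oplus T_B$. Thus $T_B$ is tight, and $\zer_p(T_B)$ is disjoint from $\zer_p(S^*)$. The latter contains $\zer_p(S_{x_B})$, since $\zer_p(S_x)$ does not depend on $x$. As $S_{x_B}$ is tight, so is $J'$ by~\eqref{eqTight}. We have a clock on all of $B$, and Lemma~\ref{lemSimple}(b) again gives a smaller clocked action.
\end{proof}

The last ingredient concerns only permutation groups. It is proved in the appendix.

\begin{proposition}\label{propPrimitive}
Let $H$ be a primitive group with a homomorphism $\psi$ onto a large simple group $G$, and let $\Gamma$ be a subgroup of $H$ with $|\psi(\Gamma)|\le 2$.
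\begin{enumerate}
\item[(a)] The group $\Gamma$ is not balanced.
\item[(b)] If $H$ is $2$-transitive and $\Gamma\neq1$ fixes a point, then $\Gamma$ is not transitive on the set of points that it moves.
\end{enumerate}
\end{proposition}

We can now put the pieces together.

\begin{theorem}\label{thmMain}
Let $\varphi$ be a morphism from $\Sigma^*$ onto a large simple group $G$ such that $\varphi(a)$ has order two for some letter $a$. If $\emptyset\neq F\subsetneq G$, then $\varphi^{-1}(F)$ has unambiguous star height at least two.
\end{theorem}
\begin{proof}
Suppose that the height is at most one. By Lemmas~\ref{lemClock} and~\ref{lemPrimitive}, there is a clocked action over $G$ whose group $P$ is primitive. There are two cases.

\textbf{(A)} If $X=\Omega$, then $\Gamma$ is balanced by Lemma~\ref{lemBalanced}. This contradicts Proposition~\ref{propPrimitive}(a).

\textbf{(B)} If $X\neq\Omega$, then $\Gamma\ne1$, so $1<|X|<|\Omega|$. The group $\Gamma$ is transitive on $X$ and fixes all other points. By a theorem of Jordan~\cite[Theorem~13.1]{Wie64}, a primitive group with such a subgroup is $2$-transitive. This contradicts Proposition~\ref{propPrimitive}(b).
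\end{proof}

\begin{corollary}\label{corExample}
Consider the DFA with states $1,\dots,101$ in which the letter $a$ acts as $(1\,2)(3\,4)$, the letter $b$ acts as the cycle $(1\,2\,\cdots\,101)$, and state $1$ is initial and the only accepting state. Its language $L_0$ has unambiguous star height at least two.
\end{corollary}
\begin{proof}
Both permutations are even, and they generate a transitive group of prime degree, which is primitive. The group contains the conjugate $(4\,5)(6\,7)$ of $a$, whose commutator with $a$ is a $3$-cycle. A primitive group with a $3$-cycle contains the alternating group~\cite[Theorem~13.3]{Wie64}. Hence the group is $A_{101}$, which is large, and Theorem~\ref{thmMain} applies with $F$ the stabilizer of state $1$.
\end{proof}

\begin{corollary}
It is \PSpace-hard to decide whether the language of an NFA has unambiguous star height at most one.
\end{corollary}
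\begin{proof}
Universality of NFAs over $\{a,b\}$ is \PSpace-complete~\cite{MS72}. Given such an NFA $\A$, construct an NFA for
\[
L=L(\A)\,\#\,\{a,b\}^*\ \cup\ \{a,b\}^*\,\#\,L_0 .
\]
If $\A$ is universal, then $L$ is star-free. If $\A$ rejects a word $u$, then $(u\#)^{-1}L=L_0$. Quotients preserve unambiguous star height at most one, by induction on expressions and the identity $c^{-1}(K^*)=(c^{-1}K)K^*$ for letters $c$. Restricting an expression to a subalphabet preserves it as well, since subsets of codes are codes. By Corollary~\ref{corExample}, the height of $L$ is then at least two.
\end{proof}

\section{Discussion}

The proof uses star-freeness of the code $K$ only through the identity $q\cdot a^{n_0}=q\cdot a^{n_0+1}$ for the single letter $a$. Theorem~\ref{thmMain} therefore remains true if the stars are applied to arbitrary regular codes that satisfy this identity, however many stars their own expressions need.

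Lemma~\ref{lemSingle} does not use unambiguity. It shows that if the word problem of a non-abelian simple group has generalized star height one, then it is already recognized by the syntactic morphism of a single language $K^*$ with $K$ star-free. For these groups, concatenation and the combination of several stars are thus of no help in the classical problem either. What we lose for an ambiguous star is the exact count in~\eqref{eqClock}, on which Lemma~\ref{lemBalanced} depends. We do not know how to replace it.

The bound $100!$ serves to avoid small cases in the appendix, and we have not optimized it. In particular, we leave open whether the theorem holds for $A_5$. We also do not determine the exact unambiguous star height of $L_0$. The appendix relies on the classification of finite simple groups through the three results quoted at its beginning.

\begin{thebibliography}{99}
\bibitem{BPR10} J.~Berstel, D.~Perrin, and C.~Reutenauer. \emph{Codes and Automata}. Cambridge University Press, 2010.
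\bibitem{BR16} T.~Bourne and N.~Ru\v{s}kuc. On the star-height of subword counting languages and their relationship to Rees zero-matrix semigroups. \emph{Theoret. Comput. Sci.}, 653:87--96, 2016.
\bibitem{Brz80} J.~A. Brzozowski. Open problems about regular languages. In \emph{Formal Language Theory: Perspectives and Open Problems}, pages 23--47. Academic Press, 1980.
\bibitem{BK78} J.~A. Brzozowski and R.~Knast. The dot-depth hierarchy of star-free languages is infinite. \emph{J. Comput. System Sci.}, 16:37--55, 1978.
\bibitem{Cam99} P.~J. Cameron. \emph{Permutation Groups}. Cambridge University Press, 1999.
\bibitem{CM99} E.~M. Coven and A.~Meyerowitz. Tiling the integers with translates of one finite set. \emph{J. Algebra}, 212:161--174, 1999.
\bibitem{DM96} J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.
\bibitem{Hen71} W.~H. Henneman. \emph{Algebraic Theory of Automata}. PhD thesis, MIT, 1971.
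\bibitem{HR78} H.~B. Hunt~III and D.~J. Rosenkrantz. Computational parallels between the regular and context-free languages. \emph{SIAM J. Comput.}, 7:99--114, 1978.
\bibitem{LPS88} M.~W. Liebeck, C.~E. Praeger, and J.~Saxl. On the O'Nan-Scott theorem for finite primitive permutation groups. \emph{J. Austral. Math. Soc. Ser. A}, 44:389--396, 1988.
\bibitem{Mar02} A.~Mar\'oti. On the orders of primitive groups. \emph{J. Algebra}, 258:631--640, 2002.
\bibitem{MK17} T.~Masopust and M.~Kr\"otzsch. Universality of confluent, self-loop deterministic partially ordered NFAs is hard. arXiv:1704.07860, 2017.
\bibitem{MP71} R.~McNaughton and S.~Papert. \emph{Counter-Free Automata}. M.I.T. Press, 1971.
\bibitem{MS72} A.~R. Meyer and L.~J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In \emph{Symposium on Switching and Automata Theory}, pages 125--129, 1972.
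\bibitem{OAI26} OpenAI. Generalized star height at most three. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{Per77} D.~Perrin. Codes asynchrones. \emph{Bull. Soc. Math. France}, 105:385--404, 1977.
\bibitem{Pin78} J.-\'E. Pin. Sur le mono\"ide syntactique de $L^*$ lorsque $L$ est un langage fini. \emph{Theoret. Comput. Sci.}, 7:211--215, 1978.
\bibitem{Pin17} J.-\'E. Pin. Open problems about regular languages, 35 years later. In \emph{The Role of Theory in Computer Science}, pages 153--175. World Scientific, 2017.
\bibitem{PST92} J.-\'E. Pin, H.~Straubing, and D.~Th\'erien. Some results on the generalized star-height problem. \emph{Inform. and Comput.}, 101:219--250, 1992.
\bibitem{Sch65} M.~P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control}, 8:190--194, 1965.
\bibitem{STV01} T.~Schwentick, D.~Th\'erien, and H.~Vollmer. Partially-ordered two-way automata: A new characterization of DA. In \emph{Developments in Language Theory 2001}, LNCS 2295, pages 239--250. Springer, 2002.
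\bibitem{Str79} H.~Straubing. Aperiodic homomorphisms and the concatenation product of recognizable sets. \emph{J. Pure Appl. Algebra}, 15:319--327, 1979.
\bibitem{Wie64} H.~Wielandt. \emph{Finite Permutation Groups}. Academic Press, 1964.
\end{thebibliography}

\appendix
\section{Proofs}

This appendix proves Proposition~\ref{propPrimitive}. Throughout, $G$ is large and logarithms are binary. Besides textbook facts, we use three results.
\begin{description}
\item[O'Nan--Scott theorem] \cite{LPS88}, \cite[Chapter~4]{Cam99}. A primitive group $H$ on $\Omega$ is of one of the following kinds.
\begin{itemize}
\item \emph{Product:} $\Omega=\Delta^k$ with $|\Delta|,k\ge2$, and $H\le\Sym(\Delta)\wr S_k$.
\item \emph{Almost simple:} the socle of $H$ is a non-abelian simple group.
\item \emph{Diagonal:} the socle is $T^k$ with $T$ non-abelian simple and $k\ge2$. It acts by right multiplication on the right cosets of its diagonal subgroup, and $H/T^k\le\Out(T)\times S_k$. Either $H$ permutes the $k$ factors primitively, or $k=2$ and $H$ normalizes both factors.
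\item \emph{Affine:} $H=V\rtimes H_0$, where $\Omega=V$ is a vector space over a prime field $\F_p$ and $H_0$ is a \emph{primitive linear group}. This means that $H_0$ is irreducible and permutes the summands of no proper direct decomposition of $V$. (If it did, $H$ would be of the product kind.)
\end{itemize}
\item[Schreier's conjecture,] a consequence of the classification~\cite{DM96}. The outer automorphism group of a finite simple group is solvable.
\item[Mar\'oti's bound] \cite[Corollary~1.1]{Mar02}. A primitive subgroup of $S_k$ that does not contain $A_k$ has order less than $50\,k^{\sqrt k}$.
\end{description}

The first lemma handles the cases in which $G$ arises from a permutation of coordinates.

\begin{lemma}\label{lemTop}
Let $R\le S_k$ be primitive, let $\chi$ be a homomorphism from $R$ onto $G$, and let $R'\le R$ satisfy $|\chi(R')|\le2$. Then $k\,|R'|<2^{k-1}-1$.
\end{lemma}
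\begin{proof}
Since $G$ is large, $k>100$. If $R$ contains $A_k$, then $R=A_k$ and $\chi$ is injective, so $|R'|\le2$. Otherwise $|R'|<50\,k^{\sqrt k}$. For $k>100$, both bounds are less than $(2^{k-1}-1)/k$.
\end{proof}

We turn to affine groups. Let $H_0$ be a primitive linear group on $V=\F_p^n$, and let $M$ be a normal subgroup of $H_0$. By Clifford's theorem, $V$ is a direct sum of isomorphic irreducible $M$-modules. Hence the $\F_p$-algebra $\A$ spanned by $M$ is simple, and so it is isomorphic to the algebra of $d\times d$ matrices over a field $\F_q$. We call $(d,q)$ the \emph{parameters} of $M$. If $M$ is not abelian, then $d\ge2$.

We can write $V=V_1\otimes V_2$ over $\F_q$, where $\A$ acts on the $d$-dimensional space $V_1$. The subspaces $v\otimes V_2$ with $v\ne0$ are the images of the elements of $\A$ of least positive rank. Since $H_0$ normalizes $\A$, it permutes these subspaces, and the centralizer of $M$ fixes each of them. There are more than $q^{d-1}$ of them, they intersect pairwise in $\{0\}$, and each has dimension $n/d$ over $\F_p$. The same statements hold for the dual space $V^*$, with the same parameters.

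\begin{lemma}\label{lemCount}
Let $M$ be a non-abelian normal subgroup of $H_0$ with parameters $(d,q)$. If $B\le H_0$ and $V\rtimes B$ is balanced, then $B$ induces more than $q^{d-1}/d$ automorphisms of $M$.
\end{lemma}
\begin{proof}
Consider the subspaces of $V^*$ just described, and identify $V^*$ with the group of characters of $V$. For each orbit of $B$ on these subspaces, take the space $W$ of rational-valued functions in the span of the nontrivial characters that belong to a member of the orbit. The spaces $W$ are invariant and pairwise orthogonal. If $U$ is a member of the orbit, then the indicator function $f$ of the annihilator of $U$ satisfies $\bar f=1/|U|$ and $f-\bar f\in W$. Thus $\nu_p(W)\ge n/d$. By~\eqref{eqBal}, there are at most $d$ orbits. The size of each orbit is at most the number of automorphisms that $B$ induces on $M$.
\end{proof}

\begin{lemma}\label{lemAffine}
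Let $H_0$ be a primitive linear group on $V$ with a homomorphism $\psi$ onto $G$ whose kernel is $N_0$. If $V\rtimes H_0$ is balanced, then $H_0$ has a perfect normal subgroup $Q$ that is mapped onto $G$ and is centralized by $N_0$.
\end{lemma}
\begin{proof}
Let $A$ be a maximal abelian normal subgroup of $H_0$, and let $C$ be its centralizer. The algebra spanned by $A$ is a field. Hence $A$ is cyclic, and $H_0/C$ embeds into the cyclic automorphism group of that field. It follows that $A\le N_0$ and $\psi(C)=G$.

Consider all subgroups $M\le C$ such that $M/A$ is a minimal normal subgroup of $H_0/A$. By the maximality of $A$, each of them is non-abelian and has centre $A$. The intersection of their centralizers is a normal subgroup between $A$ and $C$ that contains none of them, so it equals $A$. By Lemma~\ref{lemSimple}(a), we can fix one such $M$ whose centralizer lies in $N_0$.

Suppose that $M\not\le N_0$. Then $\psi(M)=G$ and $M\cap N_0=A$. The group $Q=[M,M]$ is perfect and is mapped onto $G$. Since $[N_0,Q]\le A$ is central in $M$, the three subgroups lemma gives $[N_0,Q]=1$, as required.

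It remains to exclude the case $M\le N_0$. Let $(d,q)$ be the parameters of $M$. Then $A$ lies in the centre $\F_q$ of $\A$, so $|H_0:C|\le\log q$.

\emph{Case 1: $M/A$ is abelian.} Coset representatives $x$ of $A$ in $M$ span $\A$ over $\F_q$. They are linearly independent, because they are eigenvectors of the conjugation action of $M$ with distinct characters $y\mapsto[x,y]$. Thus $|M/A|=d^2$. Put $\lambda=\log d$. The group $M/A$ is generated by at most $2\lambda$ elements, so it has at most $2^{4\lambda^2}$ automorphisms. The automorphisms of $M$ that are trivial on both $A$ and $M/A$ correspond to homomorphisms from $M/A$ to the cyclic group $A$, of which there are at most $2^{2\lambda}$. Hence $C$ induces at most $2^{4\lambda^2+2\lambda}$ automorphisms of $M$. As the centralizer of $M$ lies in $N_0$, this number also bounds $|G|$. Lemma~\ref{lemCount} gives
\[
q^{d-1}/d<q\cdot2^{4\lambda^2+2\lambda},\qquad\text{and hence}\qquad 2^\lambda-2<4\lambda^2+3\lambda .
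\]
This forces $\lambda<9$, and so $|G|<2^{342}<100!$, a contradiction.

\emph{Case 2: $M/A=T_1\times\dots\times T_k$ with $T_i$ non-abelian simple.} An element of $C$ that centralizes the perfect group $M/A$ centralizes $M$. Therefore the elements of $C$ that induce inner automorphisms on $M/A$ lie in $N_0$. By Schreier's conjecture, the subgroup of $C$ normalizing every $T_i$ then has a solvable, and thus trivial, image in $G$. So $G$ is a quotient of a subgroup of $S_k$, and $k>100$.

Let $Q_i$ be the derived subgroup of the preimage of $T_i$ in $M$. The groups $Q_i$ commute pairwise, they generate $M$ together with $A$, and $H_0$ permutes them transitively. The $\F_q$-algebra $\A_i$ spanned by $Q_i$ is semisimple by Clifford's theorem, and its centre is central in $\A$. Hence $\A_i$ is an algebra of $w\times w$ matrices over $\F_q$, where $w\ge2$ does not depend on $i$. Moreover, $\A$ is the tensor product of the $\A_i$, so $d=w^k$.

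An automorphism of $M$ induced by $H_0$ is determined by its action on $\F_q$, the permutation of the algebras $\A_i$, and a linear automorphism of each $\A_i$. By the Skolem--Noether theorem, there are at most
\[
\log q\cdot k!\cdot q^{kw^2}\le q^{1+k^2+kw^2}
\]
possibilities. Since $q^{d-1}/d\ge q^{d/2-1}$, Lemma~\ref{lemCount} gives $w^k/2<2+k^2+kw^2$. This is false for $k>100$ and $w\ge2$.
\end{proof}

\begin{repprop}
Let $H$ be a primitive group with a homomorphism $\psi$ onto a large simple group $G$, and let $\Gamma$ be a subgroup of $H$ with $|\psi(\Gamma)|\le 2$.
\begin{enumerate}
\item[(a)] The group $\Gamma$ is not balanced.
\item[(b)] If $H$ is $2$-transitive and $\Gamma\neq1$ fixes a point, then $\Gamma$ is not transitive on the set of points that it moves.
\end{enumerate}
\end{repprop}
\begin{proof}
Let $H$ act on $\Omega$, and put $N=\ker\psi$.

(a) We use induction on $|\Omega|$. Suppose that $\Gamma$ is balanced. Replacing $\Gamma$ by $\Gamma N$, we may assume that $\Gamma$ contains $N$ with index at most two. If $N=1$, then $\Gamma$ is a transitive group of order at most two, so $|\Omega|\le2$, which is absurd. Hence $N$ contains a minimal normal subgroup of $H$. We go through the four kinds.

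\emph{Almost simple.} Here $N$ contains the socle, so $H/N$ is solvable by Schreier's conjecture, a contradiction.

\emph{Affine.} We have $V\le N$ and $\Gamma=V\rtimes B$ with $B\le H_0$. The group $H$ is balanced because $\Gamma$ is. Let $Q$ be the subgroup from Lemma~\ref{lemAffine}, with parameters $(d,q)$. The group $B$ induces at most two automorphisms of $Q$, so $q^{d-1}/d<2$ by Lemma~\ref{lemCount}. Then $(d,q)$ is $(2,2)$, $(2,3)$ or $(3,2)$. Hence $|G|\le|Q|\le|\mathrm{GL}_d(q)|\le168$, a contradiction.

\emph{Product.} For a nonempty set $I\subseteq\{1,\dots,k\}$, let $W_I$ consist of the rational-valued functions on $\Delta^k$ that depend only on the coordinates in $I$ and have mean zero in each of them. These spaces are pairwise orthogonal, and $H$ permutes them as it permutes the sets $I$. Identify $\Delta$ with $\Z/|\Delta|$. The indicator function of $\sum_{i\in I}x_i=0$ shows that
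\[
\nu_p(W_I)\ge v_p(|\Delta|)\qquad\text{for every prime }p.
\]
Choose $p$ dividing $|\Delta|$. Since $v_p(|\Omega|)=k\,v_p(|\Delta|)$, inequality~\eqref{eqBal} shows that $\Gamma$ has at most $k$ orbits on the nonempty sets $I$. Thus it has exactly one orbit for each size of $I$. In particular, $\Gamma$ is transitive on the coordinates and on unordered pairs of coordinates, so $H$ permutes the coordinates primitively.

The group $H$ acts faithfully and transitively on the sets $\{x\mid x_i=\delta\}$. The sets with the same $i$ form a block, and we apply Lemma~\ref{lemSimple}(b) to this system of blocks. If $\psi$ factors through the action on the coordinates, then the image $R'$ of $\Gamma$ in $S_k$ satisfies $k|R'|\ge2^k-1$, contrary to Lemma~\ref{lemTop}.

Otherwise, let $H_1$ and $\Gamma_1$ be the groups induced on $\Delta$ by the stabilizers of the first coordinate in $H$ and in $\Gamma$. Then $\psi$ induces a homomorphism from $H_1$ onto $G$, and the image of $\Gamma_1$ has order at most two. An invariant subset or partition of $\Delta$ can be transported to all coordinates, and the product of the results is an invariant subset or partition of $\Omega$. Hence $\Gamma_1$ is transitive and $H_1$ is primitive. By induction, $\Gamma_1$ is not balanced.

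The $\Gamma$-module $W_{\{1\}}\oplus\dots\oplus W_{\{k\}}$ is induced from the module $W_{\{1\}}$ of the stabilizer of the first coordinate. As $\Gamma$ is multiplicity-free, so is $\Gamma_1$. Thus $\Gamma_1$ violates~\eqref{eqBal} for some prime $p$ and some spaces $U_1,\dots,U_r$, which we view as subspaces of $W_{\{1\}}$. The $\Gamma$-modules induced from $U_1,\dots,U_r$ intersect pairwise in $\{0\}$, and their values of $\nu_p$ add up to more than $v_p(|\Delta|)$. Each of the $k-1$ spaces $\bigoplus_{|I|=j}W_I$, for $j=2,\dots,k$, contributes at least $v_p(|\Delta|)$ more. So $\Gamma$ violates~\eqref{eqBal}, a contradiction.

\emph{Diagonal.} Suppose first that $N$ does not contain the socle. Then $k=2$, and both factors are regular normal subgroups of $H$, each being the centralizer of the other. The group $N$ contains one factor and meets the other trivially, so it equals the first factor. In the regular representation of $N\cong T$, each irreducible representation occurs as often as its degree, and some degree is at least three. By Frobenius reciprocity, a multiplicity-free representation of $\Gamma$ restricts to $N$ with multiplicities at most two, a contradiction.

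Hence $T^k\le N$. By Schreier's conjecture, $\psi$ factors through the action on the $k$ factors, which is therefore primitive. Functions on $\Omega$ are functions on $T^k$ that are invariant under left multiplication by the diagonal. Define the spaces $W_I$ of such functions as in the product case. They are determined by averaging over the factors of the socle, so $H$ permutes them as it permutes the sets $I$. For $I=\{i_1,\dots,i_{2\ell}\}$, the condition
\[
x_{i_1}^{-1}x_{i_2}\,x_{i_3}^{-1}x_{i_4}\cdots x_{i_{2\ell-1}}^{-1}x_{i_{2\ell}}=1
\]
is invariant under the diagonal, and its indicator function has mean $1/|T|$ in each coordinate of $I$. Thus $\nu_p(W_I)\ge v_p(|T|)$. Choose $p$ dividing $|T|$. Since $|\Omega|=|T|^{k-1}$, inequality~\eqref{eqBal} shows that $\Gamma$ has at most $k-1$ orbits on the $2^{k-1}-1$ nonempty sets of even size. This contradicts Lemma~\ref{lemTop}.

(b) Suppose that $\Gamma$ is transitive on the set $X$ of points that it moves. If $N=1$, then $|\Gamma|=|X|=2$. So the simple group $H$ contains a transposition and has a subgroup of index two, which is impossible. Hence $N\ne1$.

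By Burnside's theorem~\cite[Theorem~4.1B]{DM96}, the $2$-transitive group $H$ is almost simple or has an elementary abelian regular normal subgroup $V$. The first case is excluded by Schreier's conjecture, as above. In the second case, take a fixed point of $\Gamma$ as the origin, so that $H=V\rtimes H_0$ and $\Gamma\le H_0$. The group $H_0$ is transitive on the nonzero vectors, and is therefore a primitive linear group. Being $2$-transitive, $H$ is balanced.

Let $Q$ be the subgroup from Lemma~\ref{lemAffine}, with parameters $(d,q)$ and decomposition $V=V_1\otimes V_2$. The union of the subspaces $v\otimes V_2$ is invariant under $H_0$, so it is all of $V$. Since $d\ge2$, this forces $\dim V_2=1$. The centralizer of $Q$ then consists of scalars from $\F_q$, and hence $|\Gamma|\le2|N\cap H_0|\le2(q-1)$. The fixed points of $\Gamma$ form a proper subspace, so
\[
2(q-1)\ge|\Gamma|\ge|X|\ge|V|/2=q^d/2 .
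\]
This is possible only for $d=q=2$. Then $|V|=4$, and $G$ is not large.
\end{proof}

\end{document}
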